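\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\essinf}{ess\,inf}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[Regularity and Uniqueness for Active Particles: a Short Proof]{A Short Proof of Regularity and Uniqueness for a Model of Active Particles with Angle-Averaged Diffusions}
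\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short and elementary proofs of the smoothness and uniqueness theorems of Alasio and Schulz for a nonlocal degenerate parabolic model of self-propelled particles. Smoothness is obtained for all initial data that are not fully saturated, which is the generality recently reached by Schulz. We work with the Fourier modes of the solution in the angle, which are bounded functions on the two-dimensional torus. The degeneracy is removed by applying Duhamel's formula to the logarithm of the vacancy density. One linear energy estimate then yields all space derivatives, and uniqueness follows from an estimate in $H^{-1}$. No De Giorgi or Moser iteration, Harnack inequality, Gehring lemma, Galerkin scheme, or Calder\'on--Zygmund or Schauder estimate is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

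\section{Introduction}

This note concerns the nonnegative weak solutions $f(t,x,\theta)$ of
\begin{equation}\label{eq:main}
\partial_t f+\dv\big((1-\rho)f\,\e(\theta)\big)=\dv\big((1-\rho)\nabla f+f\nabla\rho\big)+\partial_\theta^2 f,
\qquad \rho:=\int_0^{2\pi}f\d\theta .
\end{equation}
Here $x\in\TT^2$ and $\theta\in\TT:=\RR/2\pi\ZZ$, $\e(\theta)=(\cos\theta,\sin\theta)$, and $\nabla,\dv,\Delta$ act on $x$ alone. We call $u:=1-\rho$ the \emph{vacancy density}.

\smallskip
\noindent\textbf{Background.} The model describes particles with position $x$ and heading $\theta$ which can only move into vacant space. It was obtained as a formal limit of a lattice process in \cite{BBES}, and global weak solutions with $0\le\rho\le1$ were constructed by Burger and Schulz \cite{BS}. There are two obstacles to regularity. The diffusivity $u$ may vanish, and the nonlocal term $\dv(f\nabla\rho)$ is of the same order as the diffusion.

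\smallskip
\noindent\textbf{Literature review.} Alasio and Schulz \cite[Theorem 2]{AS} proved that weak solutions are smooth for $t>0$, under a condition on the initial datum which includes $\rho_0<1$ a.e. They apply De Giorgi's iteration to a singular function of $u$, to $f$, and to each time derivative of $f$. They also need a parabolic Gehring lemma, Galerkin approximations, and $L^q$ estimates for non-divergence form equations. For stronger data they prove uniqueness \cite[Theorem 3]{AS}, first for short times through an $L^\infty$ bound on the difference of two densities, and then for all times through the smoothness theorem.

Schulz \cite{S} has since extended the smoothness theorem to all data with $\rho_0\not\equiv1$. He bounds $u$ from below by Moser-type estimates and the Bombieri--Giusti lemma. His bootstrap follows the ideas of \cite{AS}, and uses Gehring's lemma, a Galerkin scheme, and Schauder-type estimates in Sobolev and H\"older spaces.

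\smallskip
\noindent\textbf{Novelty.} The theorems below are essentially those of \cite{AS,S}, and our contribution is their proof. Beyond the calculus of Sobolev functions, it needs only the inequalities of Poincar\'e and Ladyzhenskaya and two bounds on the heat kernel. No regularity theorem for equations with variable coefficients is quoted, nor any result of \cite{AS,S}. There are two small by-products: the lower bound on $u$ does not decay for large times, and uniqueness holds without the assumption $f_0\in L^2$.

\smallskip
\noindent\textbf{Approach.} We keep the overall plan of \cite{AS}, which is to bound $u$ from below and then to bootstrap. We also take from \cite[\S4]{AS} the fact that the angular moments of $f$ are bounded and solve a hierarchy of equations. Four observations shorten the argument.

First, the Cauchy--Schwarz inequality in $\theta$ gives an $L^2$ bound on the gradient of $u$ times any moment, directly from the definition of weak solution. The starting point in \cite{AS,S} is an $L^{3/2}$ bound.

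Second, $-\log u$ is a subsolution of the ordinary heat equation, up to a constant and the divergence of a bounded field. Duhamel's formula therefore turns a bound on its mean into a pointwise bound. The mean is controlled by an argument of Nash \cite{Nash}; see also \cite{FS}.

Third, the moments live in two space dimensions, where the $H^2$ estimate closes by Ladyzhenskaya's inequality, as it does for the Navier--Stokes equations \cite{Lady}. Testing with the classical Yosida approximation of $-\Delta$ makes this estimate rigorous for the weak solution itself. It is uniform over the angular Fourier modes, so no separate energy estimate for $f$ is needed.

Fourth, the diffusion can be written as $\Delta(uf)-2\dv(f\nabla u)$. An $H^{-1}$ estimate for the difference of two solutions then involves no gradient of $f$. Such estimates are well known in cross-diffusion; see \cite{ZJ} and, closest to ours, \cite{BMM}. We close ours by treating $u$ as an additional unknown, a device used for a different model in \cite{JM}.

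\smallskip
\noindent\textbf{Structure of the paper.} Definitions and standard tools are collected in \S\ref{sec:setup}, and the theorems are stated in \S\ref{sec:main}. The modes and the linear estimate are the subject of \S\ref{sec:prelim}, and the lower bound on $u$ that of \S\ref{sec:parab}. Smoothness is proved in \S\ref{sec:smooth} and, independently, uniqueness in \S\ref{sec:unique}. Appendix \ref{sec:app} recalls the proofs of two standard lemmas.

\section{Set-up}\label{sec:setup}

\subsection{Notations}
Fix $T>0$. Let $\Omega=\TT^2$ and $\Upsilon=\Omega\times\TT$. We write $\Omega_{s,T}=(s,T)\times\Omega$, $\Omega_T=\Omega_{0,T}$ and $\Upsilon_T=(0,T)\times\Upsilon$. The measure $\mathrm{d}x$ is normalised so that $|\Omega|=1$, and $\Vert\cdot\Vert_q$ is the norm of $L^q(\Omega)$ at a fixed time. The tensor of all $x$-derivatives of order $m$ of $v$ is $\nabla^m v$. For $0\le s<T$, the energy space is
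\[
V_s:=L^\infty(s,T;L^2(\Omega))\cap L^2(s,T;H^1(\Omega)).
\]
Functions may be vector-valued. In scalar products, $\mathbb{C}$ is identified with $\RR^2$, so all scalar products are real.

\subsection{Notion of solution}

\begin{definition}[Weak solution]\label{def:weak}
A \emph{weak solution} is a nonnegative $f\in L^3(\Upsilon_T)$ with $\rho\le1$ a.e.\ and
\[
\nabla\sqrt u\in L^2(\Omega_T),\qquad \sqrt u\,\nabla\sqrt f,\ \partial_\theta\sqrt f\in L^2(\Upsilon_T),
\]
which satisfies \eqref{eq:main} in the sense of distributions on $\Upsilon_T$. It has \emph{initial datum} $f_0\in L^1(\Upsilon)$ if $f(t)\to f_0$ in distributions as $t\to0^+$. We then write $\rho_0:=\int_0^{2\pi}f_0\d\theta$.
\end{definition}

As usual, gradients with a degenerate weight are understood through the product rule:
\begin{equation}\label{eq:product}
\sqrt u\,\nabla\sqrt f=\nabla\sqrt{uf}-\sqrt f\,\nabla\sqrt u,\qquad u\nabla f=\nabla(uf)-f\nabla u .
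\end{equation}
The definition in \cite[\S2.2]{AS} also imposes conditions on $\partial_tf$ and $\partial_t\rho$, and allows more test functions. Every weak solution in that sense is thus a weak solution in ours.

\subsection{Technical results used in the paper}
If $v\in H^1(\Omega)$ has zero mean, the inequalities of Poincar\'e and Ladyzhenskaya state that
\begin{equation}\label{eq:lady}
\Vert v\Vert_2\le\Vert\nabla v\Vert_2,\qquad \Vert v\Vert_4^2\le C\Vert v\Vert_2\Vert\nabla v\Vert_2 .
\end{equation}
In particular, $V_s$ embeds continuously in $L^4(\Omega_{s,T})$. By Parseval's identity, $\Vert\nabla^2v\Vert_2=\Vert\Delta v\Vert_2$ for $v\in H^2(\Omega)$. The next two lemmas are also standard.

\begin{lemma}[Heat semigroup]\label{lem:heat}
The operators $e^{t\Delta}$ on $\Omega$ preserve order and constants, and for all $t>0$,
\[
\Vert e^{t\Delta}v\Vert_\infty\le C(1+t^{-1})\Vert v\Vert_1,\qquad
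\Vert e^{t\Delta}\dv\mathbf{F}\Vert_\infty\le Ct^{-1/2}\Vert\mathbf{F}\Vert_\infty .
\]
\end{lemma}

\begin{lemma}[Lions--Magenes chain rule]\label{lem:chain}
Let $v\in V_s$ and $\partial_tv\in L^2(s,T;H^{-1}(\Omega))+L^{4/3}(\Omega_{s,T})$. Then $v\in C([s,T];L^2(\Omega))$. If $A$ is a Fourier multiplier in $x$ with a bounded, real, even symbol, then $t\mapsto\int_\Omega v\cdot Av\d x$ is absolutely continuous, with derivative $2\langle\partial_tv,Av\rangle$.
\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{Statements of Main Results}

\begin{thm}[Smoothness for positive times]\label{thm:smooth}
Every weak solution of \eqref{eq:main} whose initial datum satisfies $\int_\Omega(1-\rho_0)\d x>0$ belongs to $C^\infty((0,T)\times\Upsilon)$.
\end{thm}

The regular initial data of \cite[Definition 3.1]{AS} have $\rho_0<1$ a.e. Hence Theorem \ref{thm:smooth} contains \cite[Theorem 2]{AS}. It also contains the smoothness assertion of \cite[Theorem 1]{S}.

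\begin{rem}[Saturated data]
The hypothesis cannot be dropped. The function $f=\frac1{2\pi}\big(1+\frac12e^{-t}|\sin x_1|\cos\theta\big)$ is a weak solution with $\rho\equiv1$, and it is not smooth at any time.
\end{rem}

\begin{thm}[Uniqueness for stronger initial data]\label{thm:unique}
If $\esssup_\Omega\rho_0<1$ and $\rho_0\in H^1(\Omega)$, then \eqref{eq:main} has at most one weak solution with initial datum $f_0$.
\end{thm}

This is \cite[Theorem 3]{AS} without the hypothesis $f_0\in L^2(\Upsilon)$.

\subsection{Summary of the Strategy}
Let $g_k$ be the $k$-th Fourier mode of $f$ in $\theta$.
\begin{itemize}
\item[(i)] The products $ug_k$ are bounded in $L^2(0,T;H^1(\Omega))$, uniformly in $k$ (Lemma \ref{lem:modes}).
\item[(ii)] The function $u$ is bounded below for $t\ge s>0$ (Proposition \ref{prop:lower}). Hence the $g_k$ are bounded in $V_s$.
\item[(iii)] Lemma \ref{lem:linear}, applied alternately to $u$ and to the $g_k$, gains one $x$-derivative at a time. The angular diffusion then gives rapid decay in $k$, and Theorem \ref{thm:smooth} follows.
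\item[(iv)] Under the hypotheses of Theorem \ref{thm:unique}, the bounds $u\ge c$ and $\nabla u\in L^4$ hold up to $t=0$. They suffice for one Gr\"onwall argument on all of $[0,T]$.
\end{itemize}
From now on, $f$ is a weak solution with initial datum $f_0$.

\section{Preliminary Estimates up to $t=0$}\label{sec:prelim}

\subsection{The angular modes}
For $k\in\ZZ$, set
\[
g_k:=\int_0^{2\pi}f\,e^{-ik\theta}\d\theta,\qquad
\q_k:=\int_0^{2\pi}f\,\e(\theta)\,e^{-ik\theta}\d\theta=\Big(\frac{g_{k-1}+g_{k+1}}2,\frac{g_{k-1}-g_{k+1}}{2i}\Big).
\]
Thus $g_0=\rho$, and $\p:=\q_0$ is the polarisation. Since $f\ge0$ and $\rho\le1$,
\begin{equation}\label{eq:bounded}
0\le u\le1,\qquad |g_k|\le1,\qquad|\q_k|\le1 .
\end{equation}

\begin{lemma}[Equations for the modes]\label{lem:modes}
The functions $u$, $ug_k$ and $u\q_k$ are bounded in $L^2(0,T;H^1(\Omega))$, uniformly in $k$. In the sense of distributions,
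\begin{align}
\partial_tg_k+k^2g_k&=\Delta(ug_k)-\dv(2g_k\nabla u+u\q_k),\label{eq:gk}\\
\partial_tu-\Delta u&=\dv(u\p)\in L^2(\Omega_T).\label{eq:u}
\end{align}
\end{lemma}

\begin{proof}
We have $\nabla u=2\sqrt u\,\nabla\sqrt u\in L^2(\Omega_T)$. Since $\int_0^{2\pi}f|\nabla\sqrt u|^2\d\theta\le|\nabla\sqrt u|^2$, the first identity in \eqref{eq:product} gives $\nabla\sqrt{uf}\in L^2(\Upsilon_T)$. By the Cauchy--Schwarz inequality in $\theta$ and $u\rho\le1$,
\[
|\nabla(ug_k)|^2\le\Big(2\int_0^{2\pi}\sqrt{uf}\,\big|\nabla\sqrt{uf}\big|\d\theta\Big)^2\le4\int_0^{2\pi}\big|\nabla\sqrt{uf}\big|^2\d\theta\in L^1(\Omega_T).
\]
This bounds $ug_k$, and hence $u\q_k$. The second identity in \eqref{eq:product} shows that the diffusive flux in \eqref{eq:main} is $\nabla(uf)-2f\nabla u$. Test functions of the form $\varphi(t,x)e^{-ik\theta}$ then give \eqref{eq:gk}. The case $k=0$ is \eqref{eq:u}, because $\nabla(u\rho)-2\rho\nabla u=-\nabla u$.
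\end{proof}

It follows that
\begin{equation}\label{eq:dtgk}
\Vert\partial_tg_k\Vert_{L^2(0,T;H^{-1}(\Omega))}\le C(1+k^2).
\end{equation}
So $g_k\in C([0,T];H^{-1}(\Omega))$, and $g_k(0)$ is the $k$-th mode of $f_0$. By Lemma \ref{lem:chain}, $u\in C([0,T];L^2(\Omega))$ with $u(0)=1-\rho_0$. By \eqref{eq:u}, the mass $\int_\Omega u\d x$ is constant in time.

\subsection{A linear estimate}
Every gain of $x$-regularity below comes from the following lemma. Its constant does not depend on $\lambda$, which will be $k^2$.

\begin{lemma}[$H^2$-type estimate]\label{lem:linear}
Let $0\le s<T$, $\lambda\ge0$ and $c>0$. Let $b\in L^4(\Omega_{s,T})$ and $h\in L^2(\Omega_{s,T})$ be nonnegative, and let $a$ be a scalar function with $c\le a\le1$ and $|\nabla a|\le b$. Suppose that $v\in V_s$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:linear}
\partial_tv+\lambda v-\dv(a\nabla v)=R,\qquad\text{where }|R|\le b|\nabla v|+h\ \text{ a.e.}
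\end{equation}
Then $v\in C([s,T];L^2(\Omega))$ and, with $C$ depending only on $c$, $T$ and $\Vert b\Vert_{L^4(\Omega_{s,T})}$:
\begin{itemize}
\item[(i)] if $v(s)\in H^1(\Omega)$, then $\Vert\nabla v\Vert_{V_s}\le C\big(\Vert\nabla v(s)\Vert_2+\Vert h\Vert_{L^2(\Omega_{s,T})}\big)$;
\item[(ii)] for every $\tau\in(s,T)$, $\Vert\nabla v\Vert_{V_\tau}\le C\big((\tau-s)^{-1/2}\Vert v\Vert_{V_s}+\Vert h\Vert_{L^2(\Omega_{s,T})}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
\noindent 1. \textit{The test function}: Since $R\in L^{4/3}(\Omega_{s,T})$, Lemma \ref{lem:chain} applies to $v$. For $\eps>0$, set
\[
y:=(1-\eps\Delta)^{-1}v,\qquad z:=-\Delta y,\qquad\text{so that}\quad v=y+\eps z .
\]
Then $z=Av$, where $A$ has the bounded symbol $|n|^2/(1+\eps|n|^2)$, $n\in\ZZ^2$. With $\hat v_n$ the Fourier coefficients of $v$ in $x$, define
\begin{align*}
E&:=\int_\Omega v\cdot z\d x=\Vert\nabla y\Vert_2^2+\eps\Vert z\Vert_2^2=\sum_n\frac{|n|^2|\hat v_n|^2}{1+\eps|n|^2},\\
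D&:=\Vert z\Vert_2^2+\eps\Vert\nabla z\Vert_2^2=\sum_n\frac{|n|^4|\hat v_n|^2}{1+\eps|n|^2}.
\end{align*}
As $\eps\downarrow0$, these increase to the possibly infinite quantities $\Vert\nabla v\Vert_2^2$ and $\Vert\nabla^2v\Vert_2^2$. Both $\nabla y$ and $z$ have zero mean, and $\Vert\nabla^2y\Vert_2=\Vert z\Vert_2$. Hence \eqref{eq:lady} gives
\begin{equation}\label{eq:ED}
\Vert\nabla y\Vert_4+\sqrt\eps\,\Vert z\Vert_4\le CE^{1/4}D^{1/4}.
\end{equation}

\smallskip
\noindent 2. \textit{Energy estimate}: Write $\nabla v=\nabla y+\eps\nabla z$ and integrate by parts in the first term:
\begin{align*}
\int_\Omega a\nabla v\cdot\nabla z\d x&=\int_\Omega a\big(|z|^2+\eps|\nabla z|^2\big)\d x-\int_\Omega z\cdot(\nabla a\cdot\nabla)y\d x\\
&\ge cD-\int_\Omega b|\nabla y||z|\d x .
\end{align*}
Testing \eqref{eq:linear} with $z$ and discarding $\lambda E\ge0$, we get by H\"older's inequality
\begin{align*}
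\tfrac12E'+cD&\le\int_\Omega\big(2b|\nabla y|+\eps b|\nabla z|+h\big)|z|\d x\\
&\le\Big(2\Vert b\Vert_4\big(\Vert\nabla y\Vert_4+\sqrt\eps\,\Vert z\Vert_4\big)+\Vert h\Vert_2\Big)D^{1/2}.
\end{align*}
By \eqref{eq:ED} and Young's inequality,
\[
E'+cD\le C\Vert b\Vert_4^4\,E+C\Vert h\Vert_2^2,
\]
where $C$ depends only on $c$. Since $E(s)\le\Vert\nabla v(s)\Vert_2^2$, Gr\"onwall's lemma and monotone convergence as $\eps\downarrow0$ prove (i). For (ii), apply (i) from a time $\sigma\in(s,\tau)$ at which $\Vert\nabla v(\sigma)\Vert_2^2$ is at most its average over $(s,\tau)$.
\end{proof}

In particular, the lemma applies to \eqref{eq:u} with $a=1$ and $b=\lambda=0$. Therefore
\begin{equation}\label{eq:uH2}
\nabla u\in V_s\subset L^4(\Omega_{s,T}),\qquad\partial_tu\in L^2(\Omega_{s,T})
\end{equation}
for every $s\in(0,T)$, and also for $s=0$ if $\rho_0\in H^1(\Omega)$.

\section{Strong Parabolicity}\label{sec:parab}

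We now bound $u$ from below, both for positive times and, for stronger data, up to $t=0$.

\begin{prop}[Lower bound on $1-\rho$]\label{prop:lower}
Let $\mu:=\int_\Omega(1-\rho_0)\d x$.
\begin{itemize}
\item[(i)] If $\mu>0$, then $u(t,x)\ge\exp\big(-C\mu^{-2}(1+t^{-2})\big)$ a.e.\ in $\Omega_T$, where $C$ is an absolute constant.
\item[(ii)] If $\esssup_\Omega\rho_0<1$, then $\essinf_{\Omega_T}u>0$.
\end{itemize}
\end{prop}

For comparison, \cite[Theorem 1]{S} gives the bound $C^{-1}\mu\,e^{-C(T+t^{-10})}$. That bound is better for small $\mu$, while (i) is better for small and for large times.

\begin{proof}
\noindent 1. \textit{Equation for the logarithm}: For $\eps\in(0,1)$, set
\[
w:=\log\frac2{u+\eps},\qquad\p_\eps:=\frac{u\p}{u+\eps}.
\]
Then $0\le w\le\log(2/\eps)$, $w\in C([0,T];L^2(\Omega))$ and $|\p_\eps|\le1$. By \eqref{eq:uH2} and Lemma \ref{lem:modes}, the chain rule applies for positive times and gives
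\[
\partial_tw=-\frac{\partial_tu}{u+\eps},\qquad
\Delta w=-\frac{\Delta u}{u+\eps}+|\nabla w|^2,\qquad
\dv\p_\eps=\frac{\dv(u\p)}{u+\eps}+\p_\eps\cdot\nabla w .
\]
All terms lie in $L^2(\Omega_{s,T})$ for every $s>0$. Thus \eqref{eq:u} becomes
\begin{equation}\label{eq:w}
\partial_tw-\Delta w+\dv\p_\eps=\p_\eps\cdot\nabla w-|\nabla w|^2\le\tfrac12-\tfrac12|\nabla w|^2 .
\end{equation}
Duhamel's formula and Lemma \ref{lem:heat} yield
\begin{equation}\label{eq:duhamel}
w(t)\le e^{(t-s)\Delta}w(s)+C\sqrt{t-s}+\tfrac12(t-s)\qquad\text{a.e.\ in }\Omega
\end{equation}
for $0<s<t\le T$, and by continuity for $s=0$. If $\esssup_\Omega\rho_0<1$, then $w(0)$ is bounded independently of $\eps$, and hence so is $w$ on $\Omega_T$. Letting $\eps\to0$ proves (ii).

\smallskip
\noindent 2. \textit{Nash's bound on the mean}: Let $G(t):=\int_\Omega w\d x=\Vert w(t)\Vert_1$. We have $\int_\Omega u\d x=\mu$ and $uw\le u\log(2/u)\le1$. By Poincar\'e's inequality,
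\[
\mu G=\int_\Omega u\,(G-w)\d x+\int_\Omega uw\d x\le\Vert\nabla w\Vert_2+1,
\]
so $\Vert\nabla w\Vert_2^2\ge\frac12\mu^2G^2-1$. Integrating \eqref{eq:w} over $\Omega$, we obtain
\[
G'\le1-\tfrac14\mu^2G^2 .
\]
The function $2/\mu+4/(\mu^2t)$ satisfies the reverse inequality, and it exceeds $G$ for small $t$ because $G$ is bounded. By comparison, $G(t)\le2/\mu+4/(\mu^2t)$ on $(0,T]$.

\smallskip
\noindent 3. \textit{Conclusion}: Take $s=t-\min\{t/2,1\}\ge t/2$ in \eqref{eq:duhamel}. By Lemma \ref{lem:heat}, Step 2 and $\mu\le1$,
\[
\Vert w(t)\Vert_\infty\le C(1+t^{-1})\,G(s)+C\le C\mu^{-2}(1+t^{-2}).
\]
Letting $\eps\to0$ proves (i).
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}: Smoothness}\label{sec:smooth}

In this section $\mu>0$, so $u$ has a positive lower bound on $\Omega_{s,T}$ for each $s>0$. Constants may depend on $f$, $s$, $T$ and the indices $m,n$, but never on $k$.

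\subsection{Regularity bootstrap for the space derivatives}

\begin{prop}[Space derivatives of the modes]\label{prop:space}
For every integer $m\ge0$ and every $s\in(0,T)$, we have $\sup_k\Vert\nabla^mg_k\Vert_{V_s}<\infty$.
\end{prop}

\begin{proof}
\noindent 1. \textit{The case $m=0$}: On $\Omega_{s,T}$ we have $g_k=(ug_k)/u$, and so $\nabla g_k=u^{-1}\big(\nabla(ug_k)-g_k\nabla u\big)$. The claim follows from \eqref{eq:bounded} and Lemma \ref{lem:modes}. We may now rewrite \eqref{eq:gk} as
\begin{equation}\label{eq:gk2}
\partial_tg_k+k^2g_k-\dv(u\nabla g_k)=-\dv(g_k\nabla u+u\q_k).
\end{equation}

\smallskip
\noindent 2. \textit{One more derivative for $u$}: Assume the claim for all orders up to $m$ and all $s$. Below, ``bounded in $L^q$'' means bounded in $L^q(\Omega_{s,T})$, uniformly in $k$, for each $s>0$. The functions $g_k$, $\q_k$ and $u=1-g_0$ are bounded in $L^\infty$. By the induction hypothesis, their derivatives of order at most $m$ are bounded in $L^4$, and those of order $m+1$ in $L^2$. Each term in the Leibniz expansion of $\nabla^{m+1}(u\q_k)$ is therefore of type $L^\infty\cdot L^2$ or $L^4\cdot L^4$, so
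\begin{equation}\label{eq:drift}
\nabla^{m+1}(u\q_k)\ \text{ is bounded in }L^2 .
\end{equation}
Apply $\nabla^m$ to \eqref{eq:u}, and use Lemma \ref{lem:linear}(ii) with $v=\nabla^mu$, $a=1$ and $b=\lambda=0$. By \eqref{eq:drift} with $k=0$, we get $\nabla^{m+1}u\in V_s$ for every $s>0$. Hence
\begin{equation}\label{eq:ugain}
\nabla u,\dots,\nabla^{m+1}u\ \text{ are bounded in }L^4,\qquad\nabla^{m+2}u\ \text{ is bounded in }L^2 .
\end{equation}

\smallskip
\noindent 3. \textit{One more derivative for $g_k$}: Apply $\nabla^m$ to \eqref{eq:gk2}, keeping the term $\dv(u\nabla\nabla^mg_k)$ in divergence form. All other terms can be expanded by the Leibniz rule, since $u(t)\in H^{m+2}(\Omega)$ and $g_k(t),\q_k(t)\in H^{m+1}(\Omega)$ for a.e.\ $t$. Thus $v:=\nabla^mg_k$ satisfies
\[
\partial_tv+k^2v-\dv(u\nabla v)=R_k,\qquad|R_k|\le C_m\big(|\nabla u||\nabla v|+h_k\big),
\]
where $C_m\ge1$ depends only on $m$, and
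\[
h_k:=|\nabla^{m+2}u||g_k|+\sum_{j=1}^m|\nabla^{m+2-j}u||\nabla^jg_k|+|\nabla^{m+1}(u\q_k)| .
\]
By \eqref{eq:ugain}, the first term is of type $L^2\cdot L^\infty$, and each term of the sum is of type $L^4\cdot L^4$. Together with \eqref{eq:drift}, this shows that $h_k$ is bounded in $L^2$. Now use Lemma \ref{lem:linear}(ii) on $\Omega_{s/2,T}$, with $a=u$, $b=C_m|\nabla u|$, $h=C_mh_k$ and $\lambda=k^2$. It bounds $\nabla^{m+1}g_k$ in $V_s$ uniformly in $k$, which completes the induction.
\end{proof}

\subsection{Angle and time derivatives}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\noindent 1. \textit{Decay in $k$}: We show by induction on $n\ge0$ that, for all $m\ge0$ and $s\in(0,T)$,
\begin{equation}\label{eq:decay}
\Vert g_k\Vert_{L^\infty(s,T;H^m(\Omega))}\le C(1+k^2)^{-n}.
\end{equation}
The case $n=0$ is Proposition \ref{prop:space}. By Sobolev's embedding, it implies that every $x$-derivative of $u$ is bounded on each $\Omega_{s,T}$. Assume \eqref{eq:decay} for some $n$. The right-hand side $S_k$ of \eqref{eq:gk} then satisfies, for a.e.\ $t\in(s/2,T)$,
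\[
\Vert S_k(t)\Vert_{H^m(\Omega)}\le C\max_{|j-k|\le1}\Vert g_j(t)\Vert_{H^{m+2}(\Omega)}\le C(1+k^2)^{-n}.
\]
Solving $\partial_tg_k+k^2g_k=S_k$ as an ordinary differential equation in $H^m(\Omega)$ gives
\[
g_k(t)=e^{-k^2(t-s/2)}g_k(s/2)+\int_{s/2}^te^{-k^2(t-r)}S_k(r)\d r .
\]
For $t\ge s$ and $k\ne0$, it follows that $\Vert g_k(t)\Vert_{H^m(\Omega)}\le Ce^{-k^2s/2}+Ck^{-2}(1+k^2)^{-n}$. This proves \eqref{eq:decay} for $n+1$.

\smallskip
\noindent 2. \textit{Conclusion}: By \eqref{eq:decay}, $f=\frac1{2\pi}\sum_kg_ke^{ik\theta}$ belongs to $L^\infty(s,T;H^m(\Upsilon))$ for all $m$. Suppose that, for some $j\ge0$, $f\in W^{j,\infty}(s,T;H^m(\Upsilon))$ for all $m$. Then the same holds for $\rho$. These spaces are algebras for $m\ge2$, so by \eqref{eq:main} it also holds for $\partial_tf$. Hence $f\in W^{j,\infty}(s,T;H^m(\Upsilon))$ for all $j$, $m$ and $s>0$, and $f$ is smooth by Sobolev's embedding.
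\end{proof}

\section{Proof of Theorem \ref{thm:unique}: Uniqueness}\label{sec:unique}

Let $f$ and $\tilde f$ be weak solutions with the same initial datum, satisfying the hypotheses of Theorem \ref{thm:unique}. Tildes mark quantities built from $\tilde f$, and bars mark differences. Thus $\bar g_k=g_k-\tilde g_k$ and $\bar u=u-\tilde u=-\bar g_0$. By Proposition \ref{prop:lower}(ii) and \eqref{eq:uH2}, there is $c>0$ such that
\begin{equation}\label{eq:uptozero}
u\ge c\ \text{ a.e.\ in }\Omega_T,\qquad\nabla u\in L^4(\Omega_T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\noindent 1. \textit{$H^{-1}$ estimate for $\bar g_k$}: Subtracting the two equations \eqref{eq:gk} gives
\begin{equation}\label{eq:diff}
\partial_t\bar g_k+k^2\bar g_k=\Delta\big(u\bar g_k+\bar u\tilde g_k\big)-\dv\big(2\bar g_k\nabla u+2\tilde g_k\nabla\bar u+u\bar\q_k+\bar u\tilde\q_k\big),
\end{equation}
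with $\bar g_k(0)=0$. Integration over $\Omega$ shows that $\bar g_k(t)$ has zero mean for all $t$. Let $\phi_k$ be the solution of $-\Delta\phi_k=\bar g_k$ with zero mean. By \eqref{eq:dtgk}, $\phi_k\in H^1(0,T;H^1(\Omega))$, so we may test \eqref{eq:diff} with it. We discard $k^2\Vert\nabla\phi_k\Vert_2^2\ge0$ and use \eqref{eq:bounded} and \eqref{eq:uptozero} to get
\begin{equation}\label{eq:mode}
\begin{aligned}
\frac12\ddt\Vert\nabla\phi_k\Vert_2^2+c\Vert\bar g_k\Vert_2^2\le{}&\Vert\bar u\Vert_2\Vert\bar g_k\Vert_2+2\Vert\nabla u\Vert_4\Vert\bar g_k\Vert_2\Vert\nabla\phi_k\Vert_4\\
&+\big(2\Vert\nabla\bar u\Vert_2+\Vert\bar\q_k\Vert_2+\Vert\bar u\Vert_2\big)\Vert\nabla\phi_k\Vert_2 .
\end{aligned}
\end{equation}
Here $\Vert\nabla\phi_k\Vert_4^2\le C\Vert\nabla\phi_k\Vert_2\Vert\bar g_k\Vert_2$ by \eqref{eq:lady}. Define
\[
\mathcal E:=\sum_{k\in\ZZ}2^{-|k|}\Vert\nabla\phi_k\Vert_2^2,\qquad\mathcal D:=\sum_{k\in\ZZ}2^{-|k|}\Vert\bar g_k\Vert_2^2 .
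\]
Both series converge by \eqref{eq:bounded}. By \eqref{eq:dtgk}, $\mathcal E$ is absolutely continuous and can be differentiated term by term. We have $\Vert\bar u\Vert_2^2\le\mathcal D$. Since $|\bar\q_k|^2=\frac12(|\bar g_{k-1}|^2+|\bar g_{k+1}|^2)$, we also have $\sum_k2^{-|k|}\Vert\bar\q_k\Vert_2^2\le2\mathcal D$. Summing \eqref{eq:mode} with the weights $2^{-|k|}$ and using H\"older's inequality in $k$,
\[
\tfrac12\mathcal E'+c\mathcal D\le C\Big(\Vert\bar u\Vert_2\mathcal D^{1/2}+\Vert\nabla u\Vert_4\,\mathcal E^{1/4}\mathcal D^{3/4}+\big(\Vert\nabla\bar u\Vert_2+\mathcal D^{1/2}\big)\mathcal E^{1/2}\Big).
\]
Young's inequality then gives, with $C$ depending only on $c$,
\begin{equation}\label{eq:Hminus}
\mathcal E'+c\mathcal D\le\frac c2\Vert\nabla\bar u\Vert_2^2+C\Vert\bar u\Vert_2^2+C\big(1+\Vert\nabla u\Vert_4^4\big)\mathcal E .
\end{equation}

\smallskip
\noindent 2. \textit{$L^2$ estimate for $\bar u$}: By \eqref{eq:u}, $\partial_t\bar u-\Delta\bar u=\dv(u\bar\p+\bar u\tilde\p)$. Testing with $\bar u$ gives
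\begin{equation}\label{eq:ubar}
\ddt\Vert\bar u\Vert_2^2+\Vert\nabla\bar u\Vert_2^2\le\Vert u\bar\p+\bar u\tilde\p\Vert_2^2\le\Vert\bar g_{-1}\Vert_2^2+\Vert\bar g_1\Vert_2^2+2\Vert\bar g_0\Vert_2^2\le2\mathcal D .
\end{equation}

\smallskip
\noindent 3. \textit{Conclusion}: Add $c/2$ times \eqref{eq:ubar} to \eqref{eq:Hminus}. The terms in $\mathcal D$ and in $\nabla\bar u$ cancel, so $Y:=\mathcal E+\frac c2\Vert\bar u\Vert_2^2$ satisfies
\[
Y'\le C\big(1+\Vert\nabla u\Vert_4^4\big)Y,\qquad Y(0)=0 .
\]
The coefficient is integrable on $(0,T)$ by \eqref{eq:uptozero}, and Gr\"onwall's lemma gives $Y\equiv0$. Every $\bar g_k$ therefore vanishes, and $f=\tilde f$ a.e.\ in $\Upsilon_T$.
\end{proof}

\appendix

\section{Proofs of Technical Lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
The kernel $\Phi(t,x)=\sum_{n\in\ZZ^2}e^{-|n|^2t+in\cdot x}$ has mean one and is bounded by $\sum_ne^{-|n|^2t}\le C(1+t^{-1})$. It equals $4\pi^2$ times the periodisation of the Gaussian $\Psi(t,x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. Hence $\Phi>0$ and $\Vert\nabla\Phi(t)\Vert_1\le\Vert\nabla\Psi(t)\Vert_{L^1(\RR^2)}=Ct^{-1/2}$.
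\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Let $v^\delta$ be a mollification of $v$ in $x$. Then $v^\delta\in W^{1,4/3}(s,T;L^2(\Omega))$, so the formula holds for $v^\delta$. Note that $A$ commutes with mollification and preserves $V_s\subset L^4(\Omega_{s,T})$. Therefore $v^\delta\to v$ and $Av^\delta\to Av$ in $L^2(s,T;H^1(\Omega))\cap L^4(\Omega_{s,T})$, while $\partial_tv^\delta\to\partial_tv$ in the dual space $L^2(s,T;H^{-1}(\Omega))+L^{4/3}(\Omega_{s,T})$. The formula for $v^\delta-v^{\delta'}$, with $A$ the identity, shows that $(v^\delta)$ is Cauchy in $C([s,T];L^2(\Omega))$. We conclude by passing to the limit in the time-integrated formula for $v^\delta$.
\end{proof}

\end{document}
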